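\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\xx}{\mathbf x}
\newcommand{\PP}{\mathsf P}
\newcommand{\RR}{\mathsf R}
\newcommand{\sr}{\mathsf s}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator*{\Res}{Res}

\title[Koornwinder moments and the multi-species ASEP]{Koornwinder moments of arbitrary shape and the multi-species exclusion process}
\author{Claude}
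\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partition function of the asymmetric exclusion process (ASEP) with open boundaries is a moment of the Askey-Wilson density. Corteel and Williams showed that the Koornwinder moments indexed by one-row partitions, at $q=t$, are partition functions of the two-species ASEP. In this article we extend their theorem to all partitions and to all $t=q^k$, $k\ge1$: every such Koornwinder moment is a partition function of the \emph{multi-species} ASEP, weighted by an explicit signed function of the state which does not involve the rates at the right boundary. Signs cannot be avoided, and in two or more variables such formulas exist only when $t$ is a power of $q$. We also show that every Koornwinder polynomial with parameters $(q^k,q)$ is a boundary correlation function of the same process.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
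\tableofcontents

\section{Introduction}

In the asymmetric exclusion process (ASEP) with open boundaries, particles on a segment of $N$ sites jump right at rate $1$ and left at rate $q$. They are created and removed at rates $\alpha$ and $\gamma$ at the left end, and at rates $\delta$ and $\beta$ at the right end. The partition function of this chain is a moment of the Askey-Wilson density \cite{USW,CSSW}. The multivariate analogues of Askey-Wilson polynomials are the Koornwinder polynomials \cite{Koo}, which have one more parameter $t$, and Haiman asked whether they too are related to a particle model.

Corteel and Williams \cite{CW} gave a first answer. Following Rains, they defined the \emph{Koornwinder moment} $K_\lambda(\xi)$ by integrating the Schur polynomial $s_\lambda$ against the Koornwinder density at $q=t$. Their main theorem is the identity
\begin{equation}\label{eq:CW}
K_{(N-r,0^r)}(\xi)=Z_{N,r}(\xi),
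\end{equation}
where $Z_{N,r}(\xi)$ is the fugacity partition function of the two-species ASEP with $N$ sites and $r$ light particles. This led to a tableaux formula for one-row moments \cite{CMW}. An explicit formula for all $K_\lambda(\xi)$ was recently found by Cho, Kim, Kim, Lee, Liu and Song \cite{CKKLLS}.

The obvious place to look for the other moments is the \emph{multi-species ASEP}, in which each site carries a signed particle $\pm j$ of some \emph{class} $j\ge 0$. Cantini, Garbali, de Gier and Wheeler \cite{CGGW}, extending \cite{Can}, computed its partition function. It is a Koornwinder polynomial whose shift parameter equals $1$, and it factors into two-species partition functions. As pointed out in \cite{CKKLLS}, it is therefore not the Koornwinder moment once $\lambda$ has two nonzero rows. To our knowledge, no exclusion process has been attached to general $\lambda$, or to moments with $q\ne t$.

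We show that all these moments are nevertheless present in the stationary distribution of the multi-species ASEP. Write $\wt(\tau)$ for the stationary weight of a state $\tau$, normalized so that the weights add up to the partition function (Definition \ref{def:wt}). Write $K_\lambda(\xi;t)$ for the Koornwinder moment with general $t$ (Definition \ref{def:K}), so that $K_\lambda(\xi;q)=K_\lambda(\xi)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $t=q^k$ with $k\ge1$, let $\lambda=(\lambda_1,\dots,\lambda_m)$ be any partition, and let $n\ge\lambda_1$. Consider the multi-species ASEP on $n+km$ sites, with $k$ particles of each of the classes $1,\dots,m-1$ and $n+k$ particles of class $m$. Then
$$K_\lambda(\xi;t)=\sum_\tau O_{\lambda,\xi}(\tau)\,\wt(\tau),$$
where $O_{\lambda,\xi}$ is the explicit function of Definition \ref{def:O}. This function does not depend on $\beta$ or $\delta$.
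\end{theorem}

With other numbers of particles, the same function $O_{\lambda,\xi}$ produces every coefficient in the expansion of $s_\lambda$ in Koornwinder polynomials, see Theorem \ref{thm:refined}. The case $m=1$ of that refinement is \eqref{eq:CW}, see Remark \ref{rem:m1}. For $m\ge2$, formulas of this kind can hold only when $t$ is a nonnegative power of $q$ (Proposition \ref{prop:sharp}). So the theorem covers all possible $t$ except $t=1$, where the density is a product of Askey-Wilson densities.

The basic ingredient of $O_{\lambda,\xi}$ is a function of $m$ consecutive sites. If $\pi$ is a signed permutation of $1,\dots,m$ with $p$ positive entries, put
\begin{equation}\label{eq:Omega}
\Omega_t(\pi)=(1-t)^{-\binom m2}\,\alpha^{m-p}(-\gamma)^{p}\,
(-q)^{\#\{i<j\,:\,\pi_i<\pi_j\}}\,(-t)^{\#\{i<j\,:\,\pi_i+\pi_j>0\}},
\end{equation}
and put $\Omega_t(\pi)=0$ for every other word of length $m$. For $m=1$ this is the current through the left boundary. On the way to Theorem \ref{thm:main} we prove the following result, in which $a,b,c,d$ are related to the rates by \eqref{eq:rates}.

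\begin{theorem}\label{thm:poly}
Let $k\ge1$, and let $\kappa=(\kappa_1,\dots,\kappa_n)$ be a partition with $\kappa_1\le m$. Consider the multi-species ASEP on $n+km$ sites, with particles of classes $\kappa_1,\dots,\kappa_n$ and $k$ further particles of each of the classes $1,\dots,m$. Cut the first $km$ letters of a state $\tau$ into blocks $\pi^1,\dots,\pi^k$ of length $m$. Then
$$\sum_\tau\Omega_q(\pi^1)\,\Omega_{q^2}(\pi^2)\cdots\Omega_{q^k}(\pi^k)\,\wt(\tau)
=\frac{P_\kappa(-1,\dots,-1;a,b,c,d\,|\,q^k,q)}{(q-1)^{|\kappa|}}.$$
For $\kappa=(m^n)$, the right-hand side equals $K_{(n^m)}(1;q^k)$.
\end{theorem}

The result of \cite{CGGW} corresponds to $k=0$. With spectral parameters one obtains the whole polynomial $P_\kappa$, and not only its value at one point (Theorem \ref{thm:shift}). At $q=t$ our results also have a probabilistic consequence: for a certain matrix of height functions, the expected determinant is the determinant of the expectations (Corollary \ref{cor:wick}).

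The function $O_{\lambda,\xi}$ takes both signs, and this cannot be avoided (Proposition \ref{prop:signs}). In particular we do not settle Rains' positivity conjecture \cite[Conjecture 4.4]{CW}; see \cite{CKKLLS,CKK} for recent work on it.

Several earlier results are related to ours. The key step, Theorem \ref{thm:shift}, says that antisymmetrizing over $m$ sites multiplies the shift parameter by $q$. For Macdonald polynomials of type $A$ with prescribed symmetry, such a change of parameter was found by Baker, Dunkl and Forrester \cite{BDF} and extended by Blondeau-Fournier, Lapointe and Mathieu \cite{BLM}. Their factorization suggested our statement, which is a nonsymmetric analogue in type $BC$. Finn and Vanicat \cite{FV} related a general shift parameter to a current-counting deformation of the ASEP, whereas we use the stationary distribution itself. Our height functions are built from Sch\"utz's duality functions \cite{Sch}. Finally, Corollary \ref{cor:boundary} is an open-boundary counterpart of a determinantal formula for the totally asymmetric process on a ring, conjectured by Ayyer and Linusson \cite{AyL} and proved by Aas and Linusson \cite{AaL}.

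The paper is organized as follows. Section \ref{sec:K} defines Koornwinder moments for general $t$. Section \ref{sec:ASEP} recalls the multi-species ASEP and its relation to the affine Hecke algebra. In Section \ref{sec:shift} we prove Theorem \ref{thm:poly}, assuming one proposition, which is proved in Section \ref{sec:key}. In Section \ref{sec:det} we prove Theorem \ref{thm:main} and show that its hypothesis on $t$ is needed. Section \ref{sec:qt} treats the case $q=t$.

\section{Koornwinder polynomials and Koornwinder moments}\label{sec:K}

Partitions have a specified number of parts, some of which may be $0$, and $(n^m)$ has $m$ parts equal to $n$. We write $\kappa\cup\rho$ for the partition made of the parts of $\kappa$ and of $\rho$. We write $\kappa\le\nu$ if $\kappa_1+\dots+\kappa_i\le\nu_1+\dots+\nu_i$ for all $i$. The rates are parametrized by
\begin{equation}\label{eq:rates}
\alpha=\frac{1-q}{(1+a)(1+c)},\quad \gamma=-ac\,\alpha,\qquad
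\beta=\frac{1-q}{(1+b)(1+d)},\quad \delta=-bd\,\beta .
\end{equation}
Unless we specialize them, $a,b,c,d,q,t,\xi$ are indeterminates, and we adjoin square roots as needed. We use the notation $(u;q)_n=\prod_{i=0}^{n-1}(1-uq^i)$, where several arguments, or signs $\pm$, indicate a product.

\subsection{Moments for general $t$}
Let $\mu$ have $m$ parts. The \emph{Koornwinder polynomials} $P_\mu(\zz;a,b,c,d\,|\,q,t)$ are the Laurent polynomials in $z_1,\dots,z_m$, invariant under permutations and inversions, which are monic with leading term $\zz^\mu$ for the order $\le$ and orthogonal for the density
$$\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1};q)_\infty}{(tz_i^{\pm1}z_j^{\pm1};q)_\infty}
\prod_i\frac{(z_i^{\pm2};q)_\infty}{(az_i^{\pm1},bz_i^{\pm1},cz_i^{\pm1},dz_i^{\pm1};q)_\infty}.$$
Their coefficients are rational in the parameters, symmetric in $a,b,c,d$, and regular at $t=q^k$ for $k\ge0$. To include the fugacity $\xi$, set
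\begin{gather*}
X_i=\frac{1+\xi+\sqrt\xi\,(z_i+z_i^{-1})}{1-q},\\
\PP^\xi_\mu(X)=\Big(\frac{\sqrt\xi}{1-q}\Big)^{|\mu|}
P_\mu\big(\zz;\,a/\sqrt\xi,\,b\sqrt\xi,\,c/\sqrt\xi,\,d\sqrt\xi\,\big|\,q,t\big).
\end{gather*}
Let $\Lambda_{m,n}$ be the space of symmetric polynomials in $X_1,\dots,X_m$ of degree at most $n$ in each variable. The $s_\mu(X)$ with $\mu\subseteq(n^m)$ form a basis of it, and so do the $\PP^\xi_\mu(X)$.

\begin{definition}\label{def:K}
The \emph{mixed moments} $K_{\lambda,\mu}(\xi;t)$ are defined by
$$s_\lambda(X_1,\dots,X_m)=\sum_\mu K_{\lambda,\mu}(\xi;t)\,\PP^\xi_\mu(X).$$
The \emph{Koornwinder moment} is $K_\lambda(\xi;t)=K_{\lambda,(0^m)}(\xi;t)$. By orthogonality, it is the integral of $s_\lambda(X)$ against the normalized density.
\end{definition}

For $m=1$ the polynomials $p^\xi_r=\PP^\xi_{(r)}$ are monic rescaled Askey-Wilson polynomials, which do not depend on $t$. An equivalent form of \eqref{eq:CW} is
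\begin{equation}\label{eq:mixed}
X^N=\sum_{r=0}^N Z_{N,r}(\xi)\,p^\xi_r(X),
\end{equation}
see \cite[Sections 2 and 3]{CKKLLS}. We write $Z_{N,r}=Z_{N,r}(1)$. At $t=q$ we have
\begin{equation}\label{eq:qt}
\PP^\xi_\mu=\frac{\det\big(p^\xi_{\mu_i+m-i}(X_j)\big)}{\prod_{i<j}(X_i-X_j)},
\qquad
K_{\lambda,\mu}(\xi;q)=\det\big(Z_{\lambda_i+m-i,\;\mu_j+m-j}(\xi)\big)_{i,j=1}^m,
\end{equation}
where the second formula follows from the first by Cauchy-Binet. By the Jacobi-Trudi formula \cite[Corollary 5.2]{CW}, $K_\lambda(\xi;q)$ is the moment $K_\lambda(\xi)$ of Corteel and Williams.

\subsection{The dual Cauchy identity}
For $\mu\subseteq(n^m)$, let $\mu^*\subseteq(m^n)$ be the partition whose columns have lengths $n-\mu_m,\dots,n-\mu_1$. Define
\begin{align*}
Q_\kappa(\yy)&=(-1)^{|\kappa|}P_\kappa(-\yy;a,b,c,d\,|\,t,q),\\
\widetilde Q_\kappa(\yy)&=(-\sqrt t)^{|\kappa|}P_\kappa\big(-\sqrt t\,\yy;\,a/\sqrt t,\,b\sqrt t,\,c/\sqrt t,\,d\sqrt t\,\big|\,t,q\big).
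\end{align*}
Note that $q$ and $t$ have changed places. Mimachi \cite[Theorem 2.1]{Mim} proved that
\begin{equation}\label{eq:Mim}
\prod_{i=1}^m\prod_{j=1}^n\big(z_i+z_i^{-1}+y_j+y_j^{-1}\big)
=\sum_{\mu\subseteq(n^m)}P_\mu(\zz;a,b,c,d\,|\,q,t)\,Q_{\mu^*}(\yy).
\end{equation}
Setting all $y_j=1$ gives
\begin{equation}\label{eq:rect}
K_{(n^m),\mu}(1;t)=(1-q)^{-|\mu^*|}\,Q_{\mu^*}(1,\dots,1).
\end{equation}
Throughout the paper we put
$$Y(z)=tz+z^{-1},\qquad Y_j=Y(y_j),\qquad \zeta_i=(1-q)X_i-1-t .$$
Rescaling the variables and parameters in \eqref{eq:Mim} gives
\begin{equation}\label{eq:Mim2}
\prod_{i=1}^m\prod_{j=1}^n(\zeta_i+Y_j)=\sum_{\mu\subseteq(n^m)}(1-q)^{|\mu|}\,\PP^t_\mu(X)\,\widetilde Q_{\mu^*}(\yy).
\end{equation}

\subsection{Changing the fugacity}
Let $R_\mu(\zz;a)$ be Okounkov's interpolation polynomial \cite{Oko}. It is the invariant Laurent polynomial with leading term $\zz^\mu$ which vanishes at $z_i=aq^{\omega_i}t^{m-i}$ for every partition $\omega\not\supseteq\mu$, and it is given by an explicit sum over tableaux. Put
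$$\RR^\xi_\mu(X)=\Big(\frac{\sqrt\xi}{1-q}\Big)^{|\mu|}R_\mu\big(\zz;a/\sqrt\xi\big),\qquad
g_\mu(\xi)=\prod_{(i,j)\in\mu}\big(\alpha\xi+\gamma q^{j-1}t^{m-i}\big).$$

\begin{definition}\label{def:Theta}
Let $\Theta_\xi$ be the linear map on $\Lambda_{m,n}$ which sends $\RR^\xi_\mu/g_\mu(\xi)$ to $\RR^t_\mu/g_\mu(t)$ for all $\mu\subseteq(n^m)$. Write $\Theta_\xi s_\lambda=\sum_\omega\theta_{\lambda,\omega}(\xi)\,s_\omega$.
\end{definition}

In particular, $\Theta_t$ is the identity.

\begin{lemma}\label{lem:Theta}
We have $\Theta_\xi\big(\PP^\xi_\mu/g_\mu(\xi)\big)=\PP^t_\mu/g_\mu(t)$. The coefficients $\theta_{\lambda,\omega}(\xi)$ depend only on $\xi,q,t,\alpha,\gamma$, and
$$\sum_\omega\theta_{\lambda,\omega}(\xi)\,K_{\omega,\mu}(t;t)=\frac{g_\mu(\xi)}{g_\mu(t)}\,K_{\lambda,\mu}(\xi;t).$$
\end{lemma}

\begin{proof}
Let $\zz_0=(at^{m-1},\dots,at,a)$. The binomial formula \cite[Theorem 7.1]{Oko} and the evaluation formula (see \cite[Section 5]{Rai} for both) have the form
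$$\frac{P_\mu(\zz)}{P_\mu(\zz_0)}=\sum_{\omega\subseteq\mu}b_{\mu,\omega}\frac{R_\omega(\zz;a)}{P_\omega(\zz_0)},\qquad
P_\mu(\zz_0)=\frac{e_\mu}{a^{|\mu|}}\prod_{i=1}^m(abt^{m-i},act^{m-i},adt^{m-i};q)_{\mu_i},$$
where $b_{\mu,\omega}$ and $e_\mu$ depend only on $q$, $t$ and $abcd$. The rescaling by $\sqrt\xi$ fixes $ab$, $ad$ and $abcd$, and it turns $ac$ into $ac/\xi$. After this rescaling, $\xi^{|\mu|/2}P_\mu(\zz_0)$ is $g_\mu(\xi)$ times a factor free of $\xi$. Hence the coefficients of $\PP^\xi_\mu/g_\mu(\xi)$ in the basis $\RR^\xi_\omega/g_\omega(\xi)$ do not depend on $\xi$. This is the first claim.

The map $\Theta_\xi$ is free of $b$ and $d$ by its definition, and it is symmetric in $a$ and $c$ by the first claim. This gives the second claim. For the third, apply $\Theta_\xi$ to the expansion in Definition \ref{def:K}.
\end{proof}

\section{The multi-species exclusion process}\label{sec:ASEP}

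\subsection{The process and its weights}
For a partition $\nu$ with $N$ parts, let $B_\nu\subset\mathbb Z^N$ be the set of signed rearrangements of $\nu$. We call $\nu$ the \emph{content} of a word in $B_\nu$.

\begin{definition}
The \emph{multi-species ASEP} of content $\nu$ is the continuous-time Markov chain on $B_\nu$ with the following moves.
\begin{itemize}
\item The letters $\tau_i$ and $\tau_{i+1}$ are exchanged at rate $1$ if $\tau_i>\tau_{i+1}$, and at rate $q$ if $\tau_i<\tau_{i+1}$.
\item The letter $\tau_1$ changes sign at rate $\alpha$ if $\tau_1<0$, and at rate $\gamma$ if $\tau_1>0$.
\item The letter $\tau_N$ changes sign at rate $\beta$ if $\tau_N>0$, and at rate $\delta$ if $\tau_N<0$.
\end{itemize}
\end{definition}

Its generator, acting on functions on $B_\nu$, is $\cL_0+\dots+\cL_N$. Here $\cL_0$ and $\cL_N$ account for the two boundaries and $\cL_i$ for the bond $(i,i+1)$. For positive rates the chain is irreducible. We write $\Pr$ and $\mathbb E$ for stationary probabilities and expectations.

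For $j\ge1$, let $\tau^{(j)}\in\{-1,0,1\}^N$ be obtained by replacing each letter of absolute value less than $j$ by $0$, and each other letter by its sign. This substitution is odd and weakly increasing. So $\tau^{(j)}$ evolves as the two-species ASEP, with $1,0,-1$ standing for a heavy particle, a light particle and a hole. The number of light particles is
$$r_j=\#\{i:\nu_i<j\}.$$

\begin{definition}\label{def:wt}
The \emph{weight} of $\tau\in B_\nu$ is $\wt(\tau)=\Pr(\tau)\prod_{j=1}^{\nu_1}Z_{N,r_j}$.
\end{definition}

The product is the partition function found in \cite{CGGW}. When $\nu_1=1$ we recover the Matrix Ansatz weights of \cite{CW}.

\subsection{The affine Hecke algebra}
Let $\cP$ be the ring of Laurent polynomials in $y_1,\dots,y_N$. Let $\cP_{\le\nu}$ be the span of the monomials $\yy^\tau$ of content $\le\nu$. For $g\in\cP_{\le\nu}$, let $\tp(g)$ be the function $\tau\mapsto[\yy^\tau]g$ on $B_\nu$.

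Let $\sr_i$ exchange $y_i$ and $y_{i+1}$ for $0<i<N$, let $\sr_0$ send $y_1$ to $1/(ty_1)$, and let $\sr_N$ send $y_N$ to $1/y_N$. Put
\begin{align*}
\phi(y)&=\alpha y^{-1}(1+ay)(1+cy)=1-q+\alpha(y^{-1}-1)+\gamma(1-y),\\
\psi(y)&=\beta y\,(1+b/y)(1+d/y),
\end{align*}
so that $\phi(1)=\psi(1)=1-q$. Define operators on $\cP$ by
$$L_0=\frac{\phi(y_1)}{ty_1-y_1^{-1}}(1-\sr_0),\quad
L_i=\frac{y_i-qy_{i+1}}{y_i-y_{i+1}}(\sr_i-1),\quad
L_N=\frac{\psi(y_N)}{y_N-y_N^{-1}}(\sr_N-1).$$
Let $\cH_N(t)$ be the algebra that they generate. In the variables $-1/y_i$, the operators
$$T_0=(L_0+\gamma/t)/\alpha,\qquad T_i=L_i+q,\qquad T_N=(L_N+\delta)/\beta$$
are Noumi's generators \cite{Nou} of the affine Hecke algebra of type $C_N$, with shift parameter $t$ and Hecke parameter $q$. We need the following standard facts.

\begin{theorem}[\cite{Sah,Sto}, and \cite{NS} for $N=1$]\label{thm:Sahi}
The algebra $\cH_N(t)$ preserves each $\cP_{\le\nu}$. Let $M_\nu(t)$ be the span of the nonsymmetric Koornwinder polynomials $E_\tau$, $\tau\in B_\nu$. Then $\cP=\bigoplus_\nu M_\nu(t)$, and the summands are irreducible, pairwise non-isomorphic $\cH_N(t)$-modules. Moreover $Q_\nu\in M_\nu(t)\subseteq\cP_{\le\nu}$, and $\tp$ is a bijection from $M_\nu(t)$ to the space of functions on $B_\nu$.
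\end{theorem}

\begin{definition}
For $\tau\in B_\nu$, let $f_\tau(\yy;t)$ be the element of $M_\nu(t)$ whose top is the indicator function of $\tau$. Put $\wt_t(\tau)=(1-q)^{-|\nu|}f_\tau(1,\dots,1;t)$.
\end{definition}

Up to conventions, these are the polynomials $f_\tau$ of \cite{CGGW}. By definition,
\begin{equation}\label{eq:expand}
g=\sum_{\tau\in B_\nu}\big([\yy^\tau]g\big)\,f_\tau\qquad\text{for all }g\in M_\nu(t).
\end{equation}
All of our formulas will come from exhibiting an element of $M_\nu(t)$ and applying \eqref{eq:expand}. A direct computation on monomials shows that
\begin{equation}\label{eq:top}
\tp(L_ig)=\cL_i\tp(g)\qquad(g\in\cP_{\le\nu})
\end{equation}
for $1\le i\le N$, and also for $i=0$ when $t=1$. For example, if $i>j$, then $L_1(y_1^iy_2^j)$ is $qy_1^jy_2^i-y_1^iy_2^j$ plus monomials of smaller content.

\begin{lemma}\label{lem:poles}
The denominators of the coefficients of $f_\tau$ divide products of monomials, factors $1-t^iq^j$ with $j\ge1$, and factors $1-abcd\,t^iq^j$ with $j\ge0$, where $i\in\mathbb Z$. In particular, $f_\tau$ is regular at $t=q^k$ for all $k\ge0$.
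\end{lemma}

\begin{proof}
The $E_\tau$ are built from $1$ by intertwiners \cite{Sah}; the resulting closed formula is in \cite{OS}. The eigenvalues attached to $E_\tau$ are $\bar\tau_i=(\sqrt{abcd/t}\;t^{|\tau_i|}q^{\pi_i})^{\pm1}$, where $\pi$ is a rearrangement of $0,\dots,N-1$ with $\pi_i>\pi_j$ whenever $|\tau_i|>|\tau_j|$. Up to a monomial, each step divides by $1-\bar\tau_i/\bar\tau_{i+1}$, by $1-\bar\tau_N^2$, or by $1-t^{\pm1}\bar\tau_1^2$. These are factors of the stated form, and in those of the first kind we have $i\ge0$, so they do not vanish at $t=q^k$. By triangularity, one of the $f_\tau$ with $\tau\in B_\nu$ is itself a nonsymmetric Koornwinder polynomial, up to sign. By \eqref{eq:top}, the others are obtained from it by applying $T_1^{\pm1},\dots,T_N^{\pm1}$, which introduces only monomial denominators.
\end{proof}

\begin{lemma}\label{lem:Q}
We have $Q_\nu=\sum_{\tau\in B_\nu}f_\tau$ and $\widetilde Q_\nu\in M_\nu(t)$.
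\end{lemma}

\begin{proof}
The first claim is a case of \eqref{eq:expand}. For the second, use the variables $y_i'=1/(\sqrt t\,y_{N+1-i})$. In these variables, $L_{N-i}$ is a nonzero multiple of the operator $L_i$ with $(a,c,b,d)$ replaced by $(b\sqrt t,d\sqrt t,a/\sqrt t,c/\sqrt t)$. The spaces $\cP_{\le\nu}$ are unchanged, hence so are the modules $M_\nu(t)$. Now apply Theorem \ref{thm:Sahi} in the new variables, and use the symmetry of $P_\nu$ in its variables and in its four parameters.
\end{proof}

The next result is due to \cite{Can,CGGW}. We include the short argument in order to fix the normalization.

\begin{proposition}\label{prop:stat}
We have $\wt_1(\tau)=\wt(\tau)$.
\end{proposition}

\begin{proof}
Let $t=1$, let $O$ be a function on $B_\nu$, and put $g=\sum_\tau O(\tau)f_\tau$. By \eqref{eq:expand} and \eqref{eq:top}, $L_ig=\sum_\tau(\cL_iO)(\tau)f_\tau$. Let $g_i$ be the value of $(1-q)\,\partial g/\partial y_i$ at $\yy=(1,\dots,1)$. At this point $L_0g=g_1$, $L_ig=g_{i+1}-g_i$ and $L_Ng=-g_N$. These values add up to $0$, so $\wt_1$ is stationary.

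It remains to compare total masses. Write $m=\nu_1$ and $\nu=\mu^*$ with $\mu=(r_m,\dots,r_1)\subseteq(N^m)$. By Lemma \ref{lem:Q} and \eqref{eq:rect}, the mass of $\wt_1$ is $K_{(N^m),\mu}(1;1)$. At $t=1$ the density is a product, so $\PP^1_\mu$ is the sum of the distinct permutations of $\prod_ip^1_{\mu_i}(X_i)$. Hence the mass is $\prod_jZ_{N,r_j}$, by \eqref{eq:mixed}.
\end{proof}

\section{From the parameter $t$ to the parameter $qt$}\label{sec:shift}

The weights $\wt_t$ are related to Koornwinder polynomials for every $t$, but Proposition \ref{prop:stat} identifies them with a stationary distribution only for $t=1$. In this section we show how to pass from $t$ to $qt$ at the cost of $m$ sites. Let $N=m+n$ and $\rho=(m,m-1,\dots,1)$, and put
$$\Delta_m(t)=\prod_{i=1}^m\phi(y_i)\prod_{1\le i<j\le m}\frac{(y_i-qy_j)(1-ty_iy_j)}{y_iy_j}.$$

\begin{theorem}\label{thm:shift}
Let $\kappa\subseteq(m^n)$ and $\sigma\in B_\kappa$. Then
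\begin{equation}\label{eq:shift}
\Delta_m(qt)\,f_\sigma(y_{m+1},\dots,y_N;qt)=(1-qt)^{\binom m2}\sum_{\pi\in B_\rho}\Omega_{qt}(\pi)\,f_{\pi\sigma}(y_1,\dots,y_N;t).
\end{equation}
In particular, $\Delta_m(qt)M_\kappa(qt)\subseteq M_{\kappa\cup\rho}(t)$, and
\begin{equation}\label{eq:shiftwt}
\wt_{qt}(\sigma)=\sum_{\pi\in B_\rho}\Omega_{qt}(\pi)\,\wt_t(\pi\sigma).
\end{equation}
\end{theorem}

Before proving this, we deduce Theorem \ref{thm:poly} from it.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Apply \eqref{eq:shiftwt} with $t=1,q,\dots,q^{k-1}$, as Lemma \ref{lem:poles} allows. By Proposition \ref{prop:stat}, the sum in Theorem \ref{thm:poly} becomes $\sum_{\sigma\in B_\kappa}\wt_{q^k}(\sigma)$. The two claims now follow from Lemma \ref{lem:Q} and \eqref{eq:rect}.
\end{proof}

The proof of Theorem \ref{thm:shift} uses two lemmas and a proposition.

\begin{lemma}\label{lem:topDelta}
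We have $\Delta_m(t)\in\cP_{\le\rho}$ and $\tp\Delta_m(t)=(1-t)^{\binom m2}\Omega_t$.
\end{lemma}

\begin{proof}
The factor indexed by $i<j$ equals $y_j^{-1}-qy_i^{-1}-ty_i+qty_j$. So each factor of $\Delta_m(t)$ contributes at most one variable, with exponent $\pm1$. Any $p$ of the variables occur in only $m+(m-1)+\dots+(m-p+1)$ factors, which proves the first claim. A monomial $\yy^\pi$ with $\pi\in B_\rho$ arises in exactly one way: from each factor we must take the variable $y_i$ with the largest $|\pi_i|$, with exponent of the same sign as $\pi_i$. Multiplying the coefficients gives the numerator of \eqref{eq:Omega}.
\end{proof}

For the rest of this section and in the next one, we write
\begin{equation}\label{eq:Delta}
\Delta=\Delta_m(qt)=\prod_{i=1}^m\phi(y_i)\prod_{1\le i<j\le m}q\big(Y(qy_j)-Y(y_i)\big).
\end{equation}
Let $\cV_N$ be the space of Laurent polynomials in $y_1,\dots,y_N$ with all exponents in $[-m,m]$. Let $\cV_n$ be the corresponding space in the variables $y_{m+1},\dots,y_N$. Let $W_m$ be the hyperoctahedral group generated by $\sr_0,\dots,\sr_{m-1}$, and put
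$$J_m(g)=\frac1{d_m}\sum_{w\in W_m}\operatorname{sgn}(w)\,wg,\qquad
d_m=\prod_{i=1}^m(y_i^{-1}-ty_i)\prod_{1\le i<j\le m}(Y_j-Y_i).$$
Here $d_m$ is the Weyl denominator of type $C_m$, up to rescaling, so $J_m(g)$ is a Laurent polynomial. Each of $y_1,\dots,y_m$ occurs in $d_m$ with both exponents $m$ and $-m$. Therefore $J_m$ maps $\cV_N$ to $\cV_n$, and $c_m=J_m(\Delta)$ is a constant. We set $c_0=1$.

\begin{lemma}\label{lem:E}
We have $c_m\ne0$, and the projection $\mathcal E:g\mapsto\Delta J_m(g)/c_m$ belongs to $\cH_N(t)$.
\end{lemma}

\begin{proof}
The operators $T_0,\dots,T_{m-1}$ satisfy the relations of the finite Hecke algebra of type $C_m$ with generic parameters. Let $e$ be its sign idempotent. Then $eT_i=-e$ for $i<m$, and $e$ fixes any vector on which all these $T_i$ act by $-1$. By \eqref{eq:Delta}, $\Delta/\phi(y_1)$ is fixed by $\sr_0$. Also $\Delta/(y_i-qy_{i+1})$ is fixed by $\sr_i$ for $0<i<m$. It follows that $L_0\Delta=-(\alpha+\gamma/t)\Delta$ and $L_i\Delta=-(1+q)\Delta$. That is, $T_i\Delta=-\Delta$ for all $i<m$, so $e\Delta=\Delta$.

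For $i<m$, the operator $eL_i$ is a nonzero multiple of $e$, and $L_i\sr_i=-L_i$. Hence $e\,\sr_i=-e$. Since $e$ is a combination of elements of $W_m$ with rational coefficients, it must be a rational function times $J_m$. The equation $e\Delta=\Delta$ now shows that $c_m\neq0$ and $e=\mathcal E$.
\end{proof}

Let $L_0',\dots,L_n'$ be the generators of $\cH_n(qt)$, acting on the variables $y_{m+1},\dots,y_N$. Thus $L_i'=L_{m+i}$ for $i\ge1$. The point is that $L_0'$ also comes from $\cH_N(t)$.

\begin{proposition}\label{prop:key}
Let $n\ge1$. There is a constant $B$ such that for all $h\in\cV_n$,
$$J_m\big(L_m(\Delta h)\big)=c_{m-1}\big(Bh-q^mL_0'h\big).$$
\end{proposition}

We postpone the proof to Section \ref{sec:key}.

\begin{proof}[Proof of Theorem \ref{thm:shift}]
We have $\cV_N=\bigoplus_{\nu_1\le m}M_\nu(t)$. By Lemma \ref{lem:E}, $\mathcal E$ preserves each summand, and $\mathcal E\cV_N=\Delta\cV_n$. Hence
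$$\cV_n=\bigoplus_{\nu_1\le m}M_\nu',\qquad\text{where }M_\nu'=\{h\in\cV_n:\Delta h\in M_\nu(t)\}.$$
The operators $L_1',\dots,L_n'$ commute with multiplication by $\Delta$, so they preserve $M_\nu'$. Since $\mathcal EL_m$ preserves $M_\nu(t)$, Proposition \ref{prop:key} shows that $L_0'$ preserves $M_\nu'$ as well. Thus each $M_\nu'$ is an $\cH_n(qt)$-submodule of $\cV_n$. By Theorem \ref{thm:Sahi}, $\cV_n$ is the multiplicity-free sum of the irreducible modules $M_\kappa(qt)$ with $\kappa\subseteq(m^n)$. So each $M_\kappa(qt)$ lies in a single $M_\nu'$. (For $n=0$ this is clear, as $\cV_0$ is one-dimensional.) In other words, the left-hand side $g$ of \eqref{eq:shift} lies in some $M_\nu(t)$.

If $\tilde\kappa\le\kappa$ and $\tilde\rho\le\rho$, then $\tilde\kappa\cup\tilde\rho\le\kappa\cup\rho$. Equality holds only if $\tilde\kappa=\kappa$ and $\tilde\rho=\rho$, as one sees by comparing sums of squares. By Lemma \ref{lem:topDelta}, $g$ therefore lies in $\cP_{\le\kappa\cup\rho}$, and its terms of content $\kappa\cup\rho$ are $(1-qt)^{\binom m2}\Omega_{qt}(\pi)\yy^{\pi\sigma}$ for $\pi\in B_\rho$. The largest content occurring in a nonzero element of $M_\nu(t)$ is $\nu$. So $\nu=\kappa\cup\rho$, and \eqref{eq:shift} follows from \eqref{eq:expand}. Finally, the value of $\Delta$ at $(1,\dots,1)$ is $(1-q)^{|\rho|}(1-qt)^{\binom m2}$, which gives \eqref{eq:shiftwt}.
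\end{proof}

\section{The proof of Proposition \ref{prop:key}}\label{sec:key}

Write $z=y_{m+1}$ and $z^*=1/(qtz)$. The variables $y_{m+2},\dots,y_N$ play no role, so we may take $h=h(z)$, with exponents in $[-m,m]$. Then
$$L_0'h=\phi(z)\,\frac{h(z)-h(z^*)}{qtz-z^{-1}}.$$
Let $\Pi(u)=\prod_{i=1}^m(u-Y_i)$, a polynomial whose coefficients are $W_m$-invariant. By \eqref{eq:Delta},
$$\Delta=\Delta_{m-1}(qt)\;q^{m-1}\phi(y_m)\prod_{i<m}\big(Y(qy_m)-Y_i\big).$$
Therefore $L_m(\Delta h)=\Delta_{m-1}(qt)\,F(y_m)$, where
\begin{equation}\label{eq:F}
F(w)=q^{m-1}\,\frac{w-qz}{w-z}\left[\frac{\phi(z)\,h(w)\,\Pi(Y(qz))}{Y(qz)-Y(w)}-\frac{\phi(w)\,h(z)\,\Pi(Y(qw))}{Y(qw)-Y(w)}\right].
\end{equation}
To apply $J_m$, we first sum over $W_{m-1}$. This fixes $F(y_m)$ and replaces $\Delta_{m-1}(qt)$ by $c_{m-1}d_{m-1}$. Since $d_m=d_{m-1}(y_m^{-1}-ty_m)\Pi'(Y_m)$, we get
$$\frac{J_m(L_m(\Delta h))}{c_{m-1}}=\sum_{w}\frac{F(w)}{(w^{-1}-tw)\,\Pi'(Y(w))},$$
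where $w$ runs over the $2m$ zeros $y_i$ and $1/(ty_i)$ of $\Pi(Y(w))$. Each term is minus the residue at $w$ of the rational differential
$$\frac{F(w)}{\Pi(Y(w))}\,\frac{dw}{w}.$$
So the sum equals the sum of the residues at all the other poles on the Riemann sphere. To locate them, note that
$$Y(qz)-Y(w)=\frac{(w-qz)(1-qtzw)}{qzw},\qquad Y(qw)-Y(w)=\frac{(1-q)(1-qtw^2)}{qw}.$$
There is no pole at $w=z$, because the bracket in \eqref{eq:F} vanishes there. We consider the two terms of the bracket in turn.

The first term contributes the differential
$$\frac{q^mz\,\phi(z)\,\Pi(Y(qz))}{(w-z)(1-qtzw)}\cdot\frac{h(w)}{\Pi(Y(w))}\,dw .$$
As the exponents of $h$ lie in $[-m,m]$, the ratio $h(w)/\Pi(Y(w))$ is bounded near $0$ and $\infty$. So the differential is regular at these two points. Its only remaining pole is $w=z^*$. Since $Y(z^*)=Y(qz)$, the residue there is
$$\frac{q^m\phi(z)\,h(z^*)}{qtz-z^{-1}}=-q^mL_0'h+\frac{q^m\phi(z)}{qtz-z^{-1}}\,h(z).$$

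The remaining poles of the second term are simple, and they lie at $0$, at $\infty$, and at the two roots of $qtw^2=1$. The residues at $0$ and $\infty$ are constant multiples of $h(z)$. At a root $w$ of $qtw^2=1$ we have $Y(qw)=Y(w)$, so the residue is a constant multiple of $h(z)(w-qz)/(w-z)$.

Adding up, we find
$$J_m(L_m(\Delta h))=c_{m-1}\big(B(z)\,h-q^mL_0'h\big),$$
where $B(z)$ is a rational function which does not depend on $h$ and is bounded as $z\to0$ and as $z\to\infty$. Taking $h=1$ shows that $B(z)$ is a Laurent polynomial. Hence it is constant. \qed

\section{From Schur polynomials to determinants of height functions}\label{sec:det}

Theorem \ref{thm:poly} gives the moments of rectangular shape. To reach the other shapes, we let the last block of $m$ sites spread over the rest of the lattice. As before, $N=m+n$.

\subsection{The function $O_{\lambda,\xi}$}
Let $[\ell]=(1-q^\ell)/(1-q)$. For $\eta\in\{-1,0,1\}^N$ and $0\le x\le N$, let $\ell_\pm(x)=\#\{i\le x:\eta_i=\pm1\}$, and define the \emph{height function}
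\begin{equation}\label{eq:h}
h_x(\eta)=t^{\ell_+(N)}\Big(\alpha\,[\ell_-(x)]-\gamma\,t^{-1}q^{x-\ell_+(x)}\,[\ell_+(x)]\Big).
\end{equation}
For $1\le p\le x\le N$, let $C_{x,p}$ be the coefficient of $w^{x-1}$ in
$$\frac{1}{(1-w)(1-qw)}\Big(1+\frac{\alpha w}{1-w}+\frac{\gamma w}{1-qw}\Big)\Big(\frac{tw}{1-qw}-\frac{w}{1-w}\Big)^{p-1}.$$
Since $C_{x,x}=(t-1)^{x-1}\ne0$, we can define functions $u_0,\dots,u_{N-1}$ by the triangular system
$$h_x=\sum_{p=1}^xC_{x,p}\,u_{N-p}\qquad(1\le x\le N).$$
We also put $H_x(X)=\sum_{p=1}^xC_{x,p}X^{N-p}$.

\begin{definition}\label{def:O}
For $\lambda\subseteq(n^m)$ and a word $\sigma$ of length $N$, let
$$G_\lambda(\sigma)=\det\Big(u_{\lambda_i+m-i}\big(\sigma^{(m+1-j)}\big)\Big)_{i,j=1}^m .$$
Now let $t=q^k$. Write a word of length $n+km$ as $\tau=\pi^1\cdots\pi^{k-1}\sigma$, where each $\pi^i$ has length $m$. With $\theta$ as in Definition \ref{def:Theta}, we set
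$$O_{\lambda,\xi}(\tau)=\Omega_q(\pi^1)\cdots\Omega_{q^{k-1}}(\pi^{k-1})\sum_{\omega\subseteq(n^m)}\theta_{\lambda,\omega}(\xi)\,G_\omega(\sigma).$$
\end{definition}

For $\xi=t$ the last sum is just $G_\lambda(\sigma)$. By Lemma \ref{lem:Theta}, $O_{\lambda,\xi}$ does not involve $\beta$ or $\delta$. Theorem \ref{thm:main} is the case $\mu=(0^m)$ of the following refinement.

\begin{theorem}\label{thm:refined}
Let $t=q^k$ with $k\ge1$, let $\lambda,\mu\subseteq(n^m)$, and let $\nu$ be the union of $\mu^*$ and $k$ copies of $\rho$. Then
$$\sum_{\tau\in B_\nu}O_{\lambda,\xi}(\tau)\,\wt(\tau)=\frac{g_\mu(\xi)}{g_\mu(t)}\,K_{\lambda,\mu}(\xi;t).$$
\end{theorem}

\begin{remark}\label{rem:m1}
Take $m=1$, $\lambda=(n)$, $\mu=(r)$ and $\xi=t$. Then $G_\lambda=h_1$. In the Matrix Ansatz notation of \cite{CW}, the left-hand side is
$$[y^r]\,\frac{\langle W|(\alpha E-\gamma D)^k(\xi D+E+yA)^n|V\rangle}{\langle W|A^r|V\rangle}=Z_{n,r}(\xi).$$
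The right-hand side is the coefficient of $p_r^\xi$ in $X^n$. As $\xi=q^k$ takes infinitely many values, this case is equivalent to \eqref{eq:mixed}, and so to \eqref{eq:CW}. We do not claim a new proof of \eqref{eq:CW}, since we used it to normalize the weights.
\end{remark}

\subsection{The proof of Theorem \ref{thm:refined}}
We work with generic $t$ until the last step. For $0\le x\le N$, define
\begin{align}
U_x(\zeta)&=\sum_{i=1}^x\phi(y_i)\prod_{\substack{j\le x\\ j\ne i}}\frac{y_j-qy_i}{y_j-y_i}\;\prod_{\substack{j\le N\\ j\ne i}}(\zeta+Y_j)\label{eq:Usum}\\
&=\frac1{q-1}\oint\phi(z)\,\frac{\prod_{j=1}^N(\zeta+Y_j)}{\zeta+Y(z)}\,\prod_{j=1}^x\frac{y_j-qz}{y_j-z}\;\frac{dz}{2\pi\mathrm i\,z},\label{eq:Uint}
\end{align}
where the contour encloses $y_1,\dots,y_N$ and no other pole.

\begin{lemma}\label{lem:U}
The functions $U_x$ have the following properties.
\begin{enumerate}
\item For $0<i<N$ with $i\ne x$, we have $\sr_iU_x=U_x$. For $0<x<N$,
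$$U_{x+1}=(L_x+1+q)\,U_x-q\,U_{x-1}.$$
\item For $0\le r<N$, the coefficient $[\zeta^r]U_x$ lies in $\cP_{\le(1^{N-r},0^r)}$, and its top is $h_x$.
\item At $\yy=(1,\dots,1)$ and $\zeta=(1-q)X-1-t$, we have $U_x=(1-q)^NH_x(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\chi_j=(y_j-qz)/(y_j-z)$. Apart from $\chi_1\cdots\chi_x$, the integrand in \eqref{eq:Uint} is symmetric in $\yy$. This gives the invariance. The recurrence follows from
$$L_x\chi_x=\frac{(1-q)\,z\,(y_x-qy_{x+1})}{(y_x-z)(y_{x+1}-z)}=\chi_x\chi_{x+1}-(1+q)\chi_x+q .$$

(2) We have $U_0=0=h_0$. Also $[\zeta^r]U_1=\phi(y_1)\,e_{N-1-r}(Y_2,\dots,Y_N)$, where $e_j$ is the elementary symmetric polynomial, and the top of this is $h_1$. By (1) and \eqref{eq:top}, it suffices to show that $h_{x+1}=(\cL_x+1+q)h_x-qh_{x-1}$.

The factor $t^{\ell_+(N)}$ is unchanged by exchanges. The other factor in \eqref{eq:h} is a linear combination of $1$, $q^{\ell_-(x)}$, $q^{x-\ell_+(x)}$ and $q^x$, with coefficients independent of $x$. Each of these four has the form $F_x=q^{\#\{i\le x\,:\,\eta_i\le\epsilon\}}$ for some $\epsilon$. Both $\cL_xF_x$ and $F_{x+1}-(1+q)F_x+qF_{x-1}$ equal $(q-1)F_{x-1}$ if $\eta_x>\epsilon\ge\eta_{x+1}$. Both equal $q(1-q)F_{x-1}$ if $\eta_x\le\epsilon<\eta_{x+1}$, and both vanish otherwise.

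(3) At $\yy=(1,\dots,1)$ the integral is a residue at $z=1$. Substitute $z=(1-w)/(1-qw)$. Then
\begin{gather*}
\frac{1-qz}{1-z}=\frac1w,\qquad \phi(z)=(1-q)\Big(1+\frac{\alpha w}{1-w}+\frac{\gamma w}{1-qw}\Big),\\
\frac{dz}z=\frac{(q-1)\,dw}{(1-w)(1-qw)},\qquad
\zeta+Y(z)=(1-q)\Big(X+\frac w{1-w}-\frac{tw}{1-qw}\Big),
\end{gather*}
and $\zeta+Y_j=(1-q)X$. Expanding in powers of $1/X$ gives the claim.
\end{proof}

For $\xx=(x_1,\dots,x_m)$ with $1\le x_1<\dots<x_m\le N$, let
$$D_\xx=\frac{\det\big(U_{x_i}(\zeta_j)\big)_{i,j=1}^m}{\prod_{i<j}(\zeta_j-\zeta_i)} .$$

\begin{lemma}\label{lem:D}
We have
$$D_{(1,\dots,m)}=\Delta_m(t)\prod_{i=1}^m\prod_{j=m+1}^N(\zeta_i+Y_j).$$
For each $\xx$ there is an element $A_\xx$ of the $\mathbb Z[q]$-algebra generated by $L_1,\dots,L_{N-1}$ such that $D_\xx=A_\xx D_{(1,\dots,m)}$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:Usum} expresses $U_1,\dots,U_m$ triangularly in terms of the products $\prod_{j\ne i}(\zeta+Y_j)$, $i\le m$. By Cauchy's determinant,
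$$D_{(1,\dots,m)}=\prod_{i\le m}\phi(y_i)\prod_{i<j\le m}\frac{(y_i-qy_j)(Y_j-Y_i)}{y_i-y_j}\;\prod_{i\le m<j}(\zeta_i+Y_j).$$
The first claim follows, since $(Y_j-Y_i)/(y_i-y_j)=(1-ty_iy_j)/(y_iy_j)$.

For the second claim we use induction on $\sum x_i$. Put $x_0=0$. If $\xx\ne(1,\dots,m)$, choose $i$ such that $x:=x_i-1>x_{i-1}$. Let $\xx'$ and $\xx''$ be obtained from $\xx$ by replacing $x_i$ by $x$ and by $x-1$. In $D_{\xx'}$, every row except row $i$ is fixed by $\sr_x$. So $L_x$ acts on row $i$ alone, and Lemma \ref{lem:U}(1) gives
$$D_\xx=(L_x+1+q)D_{\xx'}-qD_{\xx''}.$$
Here $D_{\xx''}=0$ if $x-1=x_{i-1}$. This completes the induction.
\end{proof}

\begin{proposition}\label{prop:det}
Let $\mu\subseteq(n^m)$ and $\nu=\mu^*\cup\rho$. For all $x_1,\dots,x_m\in\{1,\dots,N\}$,
\begin{equation}\label{eq:det}
\sum_{\sigma\in B_\nu}\det\big(h_{x_i}(\sigma^{(j)})\big)_{i,j=1}^m\,\wt_{t/q}(\sigma)
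=[\PP^t_\mu]\;\frac{\det\big(H_{x_i}(X_j)\big)_{i,j=1}^m}{\prod_{i<j}(X_j-X_i)} .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are alternating in $\xx$, so we may assume that $\xx$ is increasing. By Lemma \ref{lem:D} and \eqref{eq:Mim2},
$$g:=(1-q)^{-|\mu|}\,[\PP^t_\mu]D_\xx=A_\xx\big(\Delta_m(t)\,\widetilde Q_{\mu^*}(y_{m+1},\dots,y_N)\big).$$
By Lemma \ref{lem:Q} and Theorem \ref{thm:shift}, $\Delta_m(t)\widetilde Q_{\mu^*}$ lies in $M_\nu(t/q)$. Hence so does $g$.

Next we find the top of $g$. Using the classical dual Cauchy identity in place of \eqref{eq:Mim2}, we get
$$g':=[s_\mu(\zeta)]D_\xx=A_\xx\big(\Delta_m(t)\,s_{\mu^*}(Y_{m+1},\dots,Y_N)\big).$$
The Laurent polynomials $\widetilde Q_{\mu^*}$ and $s_{\mu^*}(Y)$ lie in $\cP_{\le\mu^*}$ and have the same top, namely $t$ raised to the sum of the positive letters. So their products with $\Delta_m(t)$ have the same top in $\cP_{\le\nu}$. By \eqref{eq:top}, $\tp(g)=\tp(g')$.

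Column $j$ of $\nu$ has length $(n-\mu_{m+1-j})+(m+1-j)$, so $r_j=\mu_{m+1-j}+j-1$. By Cauchy-Binet and the bialternant formula for $s_\mu$,
$$g'=\det\big([\zeta^{r_j}]U_{x_i}\big)_{i,j=1}^m .$$
By Lemma \ref{lem:U}(2), a monomial $\yy^\sigma$ of this determinant comes from a decomposition $\sigma=\eta^1+\dots+\eta^m$, in which $\eta^j\in\{-1,0,1\}^N$ has at most $N-r_j$ nonzero letters. Suppose that $\sigma\in B_\nu$. Since $\sum_j(N-r_j)=|\nu|$, all these bounds are attained and no cancellation occurs. Then $(|\eta_i^j|)$ is a $0$-$1$ matrix whose row sums rearrange to $\nu$ and whose column sums form the conjugate partition. There is only one such matrix with the given sums, so $\eta^j=\sigma^{(j)}$. Hence
$$[\yy^\sigma]g=[\yy^\sigma]g'=\det\big(h_{x_i}(\sigma^{(j)})\big).$$

Now apply \eqref{eq:expand} to $g$, set $\yy=(1,\dots,1)$, and use Lemma \ref{lem:U}(3). The powers of $1-q$ cancel, because $|\nu|=mN-\binom m2-|\mu|$.
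\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
Both sides of \eqref{eq:det} are linear in each row. So we may replace $h_{x_i}$ by $u_{\omega_i+m-i}$ and $H_{x_i}(X)$ by $X^{\omega_i+m-i}$. Reversing the order of the columns on the left, we obtain
$$\sum_{\sigma\in B_{\mu^*\cup\rho}}G_\omega(\sigma)\,\wt_{t/q}(\sigma)=[\PP^t_\mu]\,s_\omega(X)=K_{\omega,\mu}(t;t)$$
for every $\omega\subseteq(n^m)$. Multiply by $\theta_{\lambda,\omega}(\xi)$, sum over $\omega$, and apply Lemma \ref{lem:Theta}. Finally set $t=q^k$. By \eqref{eq:shiftwt} and Proposition \ref{prop:stat},
$$\wt_{q^{k-1}}(\sigma)=\sum_{\pi^1,\dots,\pi^{k-1}\in B_\rho}\Omega_q(\pi^1)\cdots\Omega_{q^{k-1}}(\pi^{k-1})\,\wt(\pi^1\cdots\pi^{k-1}\sigma).$$
This proves Theorem \ref{thm:refined}, and with it Theorem \ref{thm:main}.
\end{proof}

\subsection{Other values of $t$}
We now show that the hypothesis on $t$ is forced.

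\begin{proposition}\label{prop:sharp}
Fix $m\ge2$, $0<q<1$, and positive numbers $t,\xi,\alpha,\gamma$. Suppose that each of the moments $K_{(1^j,0^{m-j})}(\xi;t)$, as a function of $\beta$ and $\delta$, is a finite linear combination of weights $\wt(\tau)$ with constant coefficients. The states $\tau$ may have any lengths and contents. Then $t=q^k$ for some integer $k\ge0$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:Mim} with $n=1$, with the rescaled parameters, and with $y_1=-a/\sqrt\xi$. The left-hand side is a combination of the $s_{(1^j)}(X)$ with coefficients free of $b$ and $d$. Its integral is the coefficient of $P_{(0^m)}$ on the right. By the evaluation formula for Askey-Wilson polynomials in base $t$, this is
$$\Big(-\frac{\sqrt\xi}{a}\Big)^{m}\,\frac{(ab,\,ac/\xi,\,ad;\,t)_m}{(abcd\,t^{m-1};t)_m}.$$
As $ac<0$ and $m\ge2$, this function of $(b,d)$ has poles along $abcd\,t^{m-1}=1$ and $abcd\,t^m=1$. By Lemma \ref{lem:poles}, the poles of $\wt(\tau)$ with $bd\ne0$ lie on the curves $abcd\,q^j=1$, $j\ge0$. So $t^{m-1}$ and $t^m$ are nonnegative integer powers of $q$, and hence so is $t$.
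\end{proof}

\section{Koornwinder moments at $q=t$}\label{sec:qt}

In this section $k=1$, which is the setting of \cite{CW}. Here the number of nonzero classes can be reduced to the number of nonzero rows. As in \eqref{eq:CW}, the zeros of the partition become particles of class $0$.

\begin{corollary}
Let $\lambda=(\lambda_1,\dots,\lambda_m)$, $r\ge0$ and $n=\lambda_1+r$. Let $\nu$ have $\lambda_1+1$ parts equal to $m$, one part equal to each of $1,\dots,m-1$, and $r$ parts equal to $0$. Then
$$K_{(\lambda_1,\dots,\lambda_m,0^r)}(\xi)=\frac{g_{(r^m)}(q)}{g_{(r^m)}(\xi)}\sum_{\tau\in B_\nu}O_{\lambda+(r^m),\,\xi}(\tau)\,\wt(\tau).$$
\end{corollary}

\begin{proof}
The matrix in \eqref{eq:qt} for the left-hand side is block triangular, and its last $r\times r$ block is unitriangular. So the left-hand side equals $K_{\lambda+(r^m),(r^m)}(\xi;q)$. Now apply Theorem \ref{thm:refined}.
\end{proof}

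The two-species processes $\tau^{(1)},\dots,\tau^{(m)}$ are strongly dependent. Nevertheless, a determinant of their height functions has the same mean as if they were independent.

\begin{corollary}\label{cor:wick}
Let $\nu$ have $N$ parts, with $\nu_1=m$, and suppose that each of $1,\dots,m$ occurs in $\nu$. Define $h_x$ by \eqref{eq:h} with $t=q$. Then for all $x_1,\dots,x_m\in\{1,\dots,N\}$,
$$\mathbb E\,\det\big(h_{x_i}(\tau^{(j)})\big)_{i,j=1}^m=\det\big(\mathbb E\,h_{x_i}(\tau^{(j)})\big)_{i,j=1}^m .$$
\end{corollary}

\begin{proof}
Write $\nu=\mu^*\cup\rho$. By \eqref{eq:qt} and Cauchy-Binet, the right-hand side of \eqref{eq:det} is $\det([p^q_{r_j}]H_{x_i})$. The case $m=1$ of \eqref{eq:det} gives $[p^q_{r_j}]H_x=Z_{N,r_j}\,\mathbb E\,h_x(\tau^{(j)})$. Divide by $\prod_jZ_{N,r_j}$.
\end{proof}

\begin{corollary}\label{cor:boundary}
For $\nu$ as in Corollary \ref{cor:wick},
$$\mathbb E\,\Omega_q(\tau_1,\dots,\tau_m)=\det\left(\frac{Z_{N-i,\;r_{m+1-j}}}{Z_{N,\;r_{m+1-j}}}\right)_{i,j=1}^m .$$
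\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:poly} for $k=1$ with \eqref{eq:rect} and \eqref{eq:qt}.
\end{proof}

In the limit $q,\gamma\to0$, the left-hand side becomes $\alpha^m$ times the probability that the state begins with $-1,-2,\dots,-m$. For example, take $\nu=(2,2,1)$, $\alpha=\beta=1$ and $q=\gamma=\delta=0$. The state begins with $-1,-2$ with probability
$$\frac{K_{(1,1)}(1)}{Z_{3,0}\,Z_{3,1}}=\frac{4\cdot2-5}{14\cdot14}=\frac3{196}.$$

For general rates, however, signs are unavoidable with the weights of Definition \ref{def:wt}. This is already so for the smallest partition with two rows.

\begin{proposition}\label{prop:signs}
There is no content $\nu$ such that, for all generic positive rates, $K_{(1,1)}(1)$ is a nonnegative linear combination of the weights $\wt(\tau)$, $\tau\in B_\nu$.
\end{proposition}

\begin{proof}
Put $\epsilon_i=\alpha\beta-\gamma\delta q^i$. By \cite{CMW}, $Z_{N,r}\prod_{i=2r}^{N+r-1}\epsilon_i$ is a polynomial with positive coefficients. So all the weights have the sign of $\prod_j\prod_{i=2r_j}^{N+r_j-1}\epsilon_i$. If $\epsilon_1$ occurs in this product, then $\epsilon_0$ occurs equally often. Hence, if the weights change sign across $\epsilon_1=0$, they also change sign across $\epsilon_0=0$.

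On the other hand, $K_{(1,1)}(1)=Z_{2,1}Z_{1,0}-Z_{2,0}$, so its denominator divides $\epsilon_0\epsilon_1\epsilon_2$. By \eqref{eq:rect} it is a value of a monic Askey-Wilson polynomial of degree $2$, which has no pole at $abcd=1$. So $\epsilon_1\epsilon_2K_{(1,1)}(1)$ is a polynomial. By \cite[Section 8]{CW}, its value at $q=1$ is
$$(\alpha+\beta+\gamma+\delta)\big(\alpha+\beta+\gamma+\delta+(\alpha+\gamma)(\beta+\delta)\big).$$
It is therefore divisible by neither $\epsilon_0$ nor $\epsilon_1$. Thus $K_{(1,1)}(1)$ changes sign across $\epsilon_1=0$ but not across $\epsilon_0=0$, and it cannot always have the sign of the weights.
\end{proof}

\begin{thebibliography}{CKKLLS}

\bibitem[AaL]{AaL} E. Aas and S. Linusson, \emph{Continuous multi-line queues and TASEP}, Ann. Inst. Henri Poincar\'e D 5 (2018); arXiv:1501.04417.

\bibitem[AyL]{AyL} A. Ayyer and S. Linusson, \emph{Correlations in the multispecies TASEP and a conjecture by Lam}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1404.6679.

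\bibitem[BDF]{BDF} T. H. Baker, C. F. Dunkl and P. J. Forrester, \emph{Polynomial eigenfunctions of the Calogero-Sutherland-Moser models with exchange terms}, in Calogero-Moser-Sutherland Models, CRM Ser. Math. Phys., Springer, 2000.

\bibitem[BLM]{BLM} O. Blondeau-Fournier, L. Lapointe and P. Mathieu, \emph{Double Macdonald polynomials as the stable limit of Macdonald superpolynomials}, J. Algebraic Combin. 41 (2015); arXiv:1211.3186.

\bibitem[Can]{Can} L. Cantini, \emph{Asymmetric simple exclusion process with open boundaries and Koornwinder polynomials}, Ann. Henri Poincar\'e 18 (2017); arXiv:1506.00284.

\bibitem[CGGW]{CGGW} L. Cantini, A. Garbali, J. de Gier and M. Wheeler, \emph{Koornwinder polynomials and the stationary multi-species asymmetric exclusion process with open boundaries}, J. Phys. A 49 (2016); arXiv:1607.00039.

\bibitem[CKK]{CKK} Y. Cho, D. Kim and J. S. Kim, \emph{Askey-Wilson polynomials with ASEP parameters}, arXiv:2609.24091.

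\bibitem[CKKLLS]{CKKLLS} Y. Cho, D. Kim, J. S. Kim, H. Lee, J. Liu and M. Song, \emph{An explicit formula for Koornwinder moments and Rains' positivity conjecture}, arXiv:2606.14241.

\bibitem[CMW]{CMW} S. Corteel, O. Mandelshtam and L. Williams, \emph{Combinatorics of the two-species ASEP and Koornwinder moments}, Adv. Math. 321 (2017); arXiv:1510.05023.

\bibitem[CSSW]{CSSW} S. Corteel, R. Stanley, D. Stanton and L. Williams, \emph{Formulae for Askey-Wilson moments and enumeration of staircase tableaux}, Trans. Amer. Math. Soc. 364 (2012); arXiv:1007.5174.

\bibitem[CW]{CW} S. Corteel and L. Williams, \emph{Macdonald-Koornwinder moments and the two-species exclusion process}, Selecta Math. 24 (2018); corrected version, arXiv:1505.00843.

\bibitem[FV]{FV} C. Finn and M. Vanicat, \emph{Matrix product construction for Koornwinder polynomials and fluctuations of the current in the open ASEP}, J. Stat. Mech. (2017); arXiv:1610.08320.

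\bibitem[Koo]{Koo} T. H. Koornwinder, \emph{Askey-Wilson polynomials for root systems of type $BC$}, Contemp. Math. 138 (1992).

\bibitem[Mim]{Mim} K. Mimachi, \emph{A duality of Macdonald-Koornwinder polynomials and its application to integral representations}, Duke Math. J. 107 (2001).

\bibitem[Nou]{Nou} M. Noumi, \emph{Macdonald-Koornwinder polynomials and affine Hecke rings} (in Japanese), S\=urikaisekikenky\=usho K\=oky\=uroku 919 (1995).

\bibitem[NS]{NS} M. Noumi and J. V. Stokman, \emph{Askey-Wilson polynomials: an affine Hecke algebra approach}, in Laredo Lectures on Orthogonal Polynomials and Special Functions, Nova Science, 2004.

\bibitem[Oko]{Oko} A. Okounkov, \emph{$BC$-type interpolation Macdonald polynomials and binomial formula for Koornwinder polynomials}, Transform. Groups 3 (1998); arXiv:q-alg/9611011.

\bibitem[OS]{OS} D. Orr and M. Shimozono, \emph{Specializations of nonsymmetric Macdonald-Koornwinder polynomials}, J. Algebraic Combin. 47 (2018); arXiv:1310.0279.

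\bibitem[Rai]{Rai} E. M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups 10 (2005); arXiv:math/0112035.

\bibitem[Sah]{Sah} S. Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math. 150 (1999).

\bibitem[Sch]{Sch} G. M. Sch\"utz, \emph{Duality relations for asymmetric exclusion processes}, J. Stat. Phys. 86 (1997).

\bibitem[Sto]{Sto} J. V. Stokman, \emph{Koornwinder polynomials and affine Hecke algebras}, Int. Math. Res. Not. (2000); arXiv:math/0002090.

\bibitem[USW]{USW} M. Uchiyama, T. Sasamoto and M. Wadati, \emph{Asymmetric simple exclusion process with open boundaries and Askey-Wilson polynomials}, J. Phys. A 37 (2004).

\end{thebibliography}

\end{document}
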